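\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\theoremstyle{plain}
\newtheorem{The}{Theorem}[section]
\newtheorem{lem}[The]{Lemma}
\newtheorem{Cor}[The]{Corollary}
\theoremstyle{definition}
\newtheorem{Deff}[The]{Definition}
\newtheorem{Rem}[The]{Remark}

\newcommand{\om}{\omega}
\newcommand{\Si}{\Sigma}
\newcommand{\Sio}{\Sigma^\omega}
\newcommand{\Gao}{\Gamma^\omega}
\newcommand{\N}{\mathbb{N}}
\newcommand{\BCL}[1]{\mbox{{\bf r}-${\bf BCL}(#1)_\omega$}}
\newcommand{\CL}[1]{\mbox{{\bf r}-${\bf CL}(#1)_\omega$}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\ld}{\mathtt{d}}
\newcommand{\li}{\mathtt{i}}

\title{Wadge Degrees of $\om$-Languages of Petri Nets:\\ A Short Proof with Three Counters}
\author{Claude}
\date{Autonomous unpublished manuscript}

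\begin{document}
\maketitle

\begin{abstract}
Finkel proved that every effective analytic set is Wadge equivalent to the $\om$-language of a real-time B\"uchi automaton with four blind counters. Non-deterministic Petri nets therefore reach the same Borel ranks and Wadge degrees as non-deterministic Turing machines. We give a short direct proof, in which three blind counters suffice. Our automaton reads the computation of a deterministic two-counter program. Two counters check this computation, while the third searches for an infinite descending sequence in a linear order printed by the program. The proof uses only Minsky's theorem on two-counter machines and the Kleene--Brouwer normal form. It also gives the corresponding theorem for real-time one-counter automata with zero tests, on which the earlier proof depended.
\end{abstract}

\section{Introduction}

Automata on infinite words go back to B\"uchi's work on monadic second-order arithmetic, and his acceptance condition has since been applied to most of the classical machine models \cite{Staiger97}. One way to compare these models is to ask how complicated their $\om$-languages can be as subsets of the Cantor space. The Borel hierarchy gives a first measure, and reducibility by continuous functions \cite{Wadge83} gives a much finer one.

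The Wadge degrees of regular $\om$-languages were described by Wagner \cite{Wagner79}. At the other extreme, non-deterministic Turing machines accept exactly the effective analytic sets \cite{Staiger97}. Finkel showed in \cite{Fin06} that all the Wadge degrees of these sets are already reached by real-time automata with one counter, provided that the counter can be tested for zero.

Petri nets, whose infinite behaviour was first considered by Valk \cite{Valk83}, correspond to automata with blind counters, which have no such test. The deterministic case was settled by Duparc, Finkel and Ressayre \cite{DFR13}. For non-deterministic automata with one blind counter, Finkel and Skrzypczak found a ${\bf\Si}^0_3$-complete $\om$-language \cite{FS14}, and Skrzypczak found a ${\bf\Si}^1_1$-complete one \cite{S18}. Finkel \cite{Fin17} proved that four blind counters reach the Wadge degree of every effective analytic set.

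The only proof of this last theorem known to us is that of \cite{Fin17}, which also appears in the journal paper \cite{FS21}. It completes a chain of simulations begun in \cite{Fin06}. A non-deterministic two-counter automaton is simulated in real time with eight counters, these are simulated with one counter, and this counter is simulated with four blind ones. Each step pads the input. The Wadge degree is then controlled by means of Borel determinacy and of the sum operation of Wadge and Duparc \cite{Duparc01}. Non-self-dual Borel sets, self-dual Borel sets and non-Borel sets are treated separately, the last with the help of \cite{Fin13}.

We give here a proof that needs neither this chain nor the structure theory of Wadge degrees. The idea is to separate computation from non-determinism. To test whether $x$ belongs to an effective analytic set, one computes a linear order from $x$ and looks for an infinite descending sequence in it. The search can be done with one blind counter. The computation is deterministic, so it can be supplied as the input word, and two more blind counters can check it. One game argument, valid for arbitrary sets, then shows that the incorrect inputs do not raise the degree, except possibly at the lowest degrees, which contain regular $\om$-languages. The number of counters drops to three, which answers part of a question asked at the end of \cite{Fin17}.

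Several ingredients come from earlier work. From \cite{Fin06,Fin17} we keep the general plan: code the input continuously, control the words which are not codes, and use regular $\om$-languages for the lowest degrees. The use of a blind counter to descend in a linear order is due to Skrzypczak \cite{S18}, and Lemma~\ref{order} is a version of his result with a simpler coding. The detection of false zero tests in Lemma~\ref{automata} is the device used by Jan\v{c}ar \cite{Jancar95} to prove undecidability results for Petri nets. The closed sets $F_n$ of Section~4 are a form of the classical Hausdorff--Kuratowski analysis of differences of closed sets (see \cite[Section 22.E]{Kechris95}).

Sections 2 and 3 fix the notation for automata and for topology, and state the two textbook theorems that we use. The proof is in Section 4, and Section 5 contains some final remarks.

\section{Counter Automata and Counter Programs}

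Alphabets are finite. We write $\Si^\star$ and $\Sio$ for the sets of finite and of infinite words over $\Si$, and $\lambda$ for the empty word.

\begin{Deff}
A \emph{real-time $k$-counter B\"uchi automaton} has finitely many states, an initial state, a set of accepting states, and $k$ counters, which start at $0$. A transition reads one letter, changes the state and adds a vector of $\{-1,0,1\}^k$ to the counters. It may require some counters to be zero or non-zero, and it cannot be taken if a counter would become negative. The counters are \emph{blind} if no transition requires a counter to be zero. The $\om$-language $L(\mathcal A)$ of such an automaton $\mathcal A$ consists of the $\om$-words on which some run visits accepting states infinitely often.
\end{Deff}

As in \cite{Fin17}, the class of these $\om$-languages is denoted \CL{k}, and \BCL{k} when the counters are blind. A blind-counter automaton is a labelled Petri net with one place for each counter and a token marking the state. Each of these classes contains the regular $\om$-languages and is closed under finite union, since the first transition can choose which automaton to run.

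We also need deterministic machines with output. A \emph{two-counter program} with input alphabet $\Si$ and output alphabet $\Omega$ has finitely many states, an initial state, and two counters $\C_1,\C_2$, which start at $0$. Each state carries one instruction, of one of the following forms:
\begin{itemize}
\item increment $\C_j$ and go to $q$;
\item if $\C_j=0$ go to $q$, otherwise decrement $\C_j$ and go to $q'$;
\item read the next input letter $a\in\Si$ and go to $q_a$;
\item write the letter $b\in\Omega$ and go to $q$.
\end{itemize}
We view the program as a finite graph on its states, with one \emph{edge} for each possible outcome of each instruction. Every edge thus has one of the types $\mathrm{inc}_j$, $\mathrm{zero}_j$, $\mathrm{dec}_j$, $\mathrm{read}_a$, $\mathrm{write}_b$.

A map $f:\Sio\to\Omega^\om$ is \emph{computable} if some deterministic Turing machine, with one-way input and output tapes, writes $f(x)$ on every input $x$.

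\begin{The}[Minsky {\cite[Chapter 14]{Minsky67}}]\label{minsky}
For every computable map $f:\Sio\to\Omega^\om$ there is a two-counter program which, on every input $x$, reads all the letters of $x$ and writes $f(x)$.
\end{The}

This is the usual simulation of a work tape by two counters, with input and output passing through the finite control. To ensure that all of $x$ is read, let the Turing machine copy one more input letter to its work tape after each output.

\section{Hierarchies in a Cantor Space}

\subsection{Borel hierarchy and analytic sets}

The sets $u\Sio$, for $u\in\Si^\star$, form a basis of a compact topology on $\Sio$. The closure of a set $X$ is denoted $\overline X$. For the Borel classes ${\bf\Si}^0_\alpha$, ${\bf\Pi}^0_\alpha$ and the class ${\bf\Si}^1_1$ of analytic sets, see \cite{Kechris95}. The (lightface) class $\Si^1_1$ of \emph{effective analytic sets} consists of the projections of arithmetical sets. It contains the $\om$-language of every counter automaton, because being an accepting run is an arithmetical condition.

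A linear order is \emph{ill-founded} if it has an infinite strictly descending sequence.

\begin{The}[Kleene--Brouwer normal form, see {\cite[Section 4A]{Moschovakis80}}]\label{kb}
Let $L\subseteq\Sio$ be effective analytic. There are strict linear orders $\prec_x$ on $\N$, for $x\in\Sio$, such that the relation $m\prec_x n$ is decided by a single Turing machine with oracle $x$, and $x\in L$ if and only if $\prec_x$ is ill-founded.
\end{The}

Indeed, $x\in L$ if and only if a certain tree of finite sequences of integers, uniformly recursive in $x$, has an infinite branch. One identifies finite sequences with their codes, gives the tree its Kleene--Brouwer order, and places the remaining codes above it in increasing order.

\subsection{Wadge hierarchy}

\begin{Deff}
For $L\subseteq X^\om$ and $L'\subseteq Y^\om$, we write $L\leq_W L'$ if $L=g^{-1}(L')$ for some continuous $g:X^\om\to Y^\om$. We write $L\equiv_W L'$ if $L\leq_W L'$ and $L'\leq_W L$. The classes of $\equiv_W$ are the \emph{Wadge degrees}. The \emph{Wadge hierarchy} of a class of $\om$-languages is the set of the degrees of its members, Borel or not, ordered by $\leq_W$.
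\end{Deff}

It is convenient to describe reductions as strategies in the \emph{Wadge game} $W(L,L')$. In each round, Player~1 writes a letter of $X$, and then Player~2 writes a letter of $Y$ or skips. Player~2 wins if his word is infinite, and belongs to $L'$ exactly when the word of Player~1 belongs to $L$. A winning strategy for Player~2 defines a continuous map witnessing $L\leq_W L'$. This is all that we need about the game.

\section{Wadge Degrees of $\om$-Languages of Petri Nets}

The goal of this section is the following theorem.

\begin{The}\label{main}
Every effective analytic set is Wadge equivalent to an $\om$-language in \BCL{3}, and also to an $\om$-language in \CL{1}.
\end{The}

Fix an effective analytic set $L\subseteq\Sio$. We begin with the non-deterministic part of the construction, an automaton $\U$ with one blind counter over the alphabet $\Omega=\{\ld,\li,\#\}$. Its states are $S$ (skip), $G$ (grow) and $A$ (accept). The initial state is $S$, and the only accepting state is $A$.
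\begin{itemize}
\item The letters $\ld$ and $\li$ do not change the state. In state $S$ they do not change the counter either. In states $G$ and $A$, the letter $\ld$ decrements the counter and $\li$ increments it.
\item On the letter $\#$ the automaton may go from any state to any state. It increments the counter if it comes from $G$, and leaves the counter unchanged otherwise.
\end{itemize}
By staying in $S$, the automaton $\U$ can read any word without blocking.

\begin{lem}\label{order}
There is a computable map $f:\Sio\to\Omega^\om$ such that $L=f^{-1}(L(\U))$.
\end{lem}

\begin{proof}
Let $\prec$ be the order $\prec_x$ of Theorem~\ref{kb}, and put
\[
f(x)=\#\,\ld^{p_0}\li^{p_0}\,\#\,\ld^{p_1}\li^{p_1}\,\#\cdots,
\qquad\text{where } p_n=|\{m<n : m\prec n\}|.
\]
This map is computable. A run of $\U$ on $f(x)$ amounts to the choice of a state $s_n$ for each block $\ld^{p_n}\li^{p_n}$. At the start of this block the counter holds $c_n=|\{m<n : s_m=G\}|$, so the only constraint on the choices is that
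\begin{equation}\label{constraint}
p_n\leq c_n \quad\text{whenever } s_n\neq S.
\end{equation}
The run is accepting if and only if $s_n=A$ for infinitely many $n$.

Suppose that $\prec$ is ill-founded. The upward closure $I$ of an infinite descending sequence is non-empty and has no $\prec$-least element. Choose $s_n=G$ if $n\notin I$. For $n\in I$, choose $s_n=A$ if $n\prec m$ for all $m\in I$ with $m<n$, and $s_n=S$ otherwise. Then $c_n=|\{m<n: m\notin I\}|$. When $s_n\neq S$, no $m<n$ with $m\prec n$ belongs to $I$, so (\ref{constraint}) holds. The state $A$ is chosen infinitely often, for otherwise the last $n$ with $s_n=A$ would be the least element of $I$. Hence $\U$ accepts $f(x)$.

Conversely, consider an accepting run on $f(x)$. Add to the order a greatest element $\infty$. Since $c_n\leq n$, there is a unique $t_n\in\{0,\dots,n-1\}\cup\{\infty\}$ with exactly $c_n$ predecessors in $\{0,\dots,n-1\}$. Note that $n\prec t_n$ if and only if $p_n\leq c_n$.
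\begin{itemize}
\item If $p_n>c_n$, then $s_n=S$ and $t_n$ gains no predecessor when $n$ is inserted. So $t_{n+1}=t_n$.
\item If $p_n\leq c_n$, then $t_n$ gains one predecessor. So $t_{n+1}=t_n$ if $s_n=G$, and $t_{n+1}\prec t_n$ otherwise.
\end{itemize}
Thus the sequence $(t_n)$ never increases, and it strictly decreases whenever $s_n=A$. Hence $\prec$ is ill-founded.
\end{proof}

We now define the coding. Let $\M$ be a two-counter program for $f$, as given by Theorem~\ref{minsky}, and let $\Gamma$ be its set of edges. For $x\in\Sio$, let
\[
h(x)\in\Gao \ \text{ be the sequence of edges that $\M$ follows on input $x$.}
\]
The map $h$ is continuous, so $h(\Sio)$ is compact, hence closed. Call a finite word over $\Gamma$ \emph{correct} if it is a prefix of some $h(x)$. Every $y\notin h(\Sio)$ then has a shortest incorrect prefix $we$, with $e\in\Gamma$. Consider the configuration of $\M$ after $w$. As the next input letter is arbitrary, the edge $e$ can be wrong in only three ways:
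\begin{enumerate}
\item[(E1)] it does not start at the current state;
\item[(E2)] it starts there and has type $\mathrm{dec}_j$, but $\C_j=0$;
\item[(E3)] it starts there and has type $\mathrm{zero}_j$, but $\C_j>0$.
\end{enumerate}

\begin{Deff}
A set $L'\subseteq\Gao$ is a \emph{copy} of $L$ if
\begin{enumerate}
\item[(a)] for all $x\in\Sio$, we have $h(x)\in L'$ if and only if $x\in L$;
\item[(b)] for $y\notin h(\Sio)$, whether $y\in L'$ depends only on the shortest incorrect prefix of $y$.
\end{enumerate}
\end{Deff}

\begin{lem}\label{automata}
The set $L$ has a copy in \BCL{3} and a copy in \CL{1}.
\end{lem}

\begin{proof}
We define an automaton $\B$ over $\Gamma$ with three blind counters. Its states are the pairs $(q,s)$ of a state of $\M$ and a state of $\U$, together with a sink $\top$, which loops on every letter without changing the counters. It starts in the pair of initial states. The accepting states are $\top$ and the pairs $(q,A)$.

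In state $(q,s)$, the automaton can read only an edge $e$ starting at $q$. It replaces $q$ by the target of $e$, and acts according to the type of $e$:
\begin{itemize}
\item on $\mathrm{inc}_j$ or $\mathrm{dec}_j$, it increments or decrements counter $j$;
\item on $\mathrm{write}_b$, it performs a transition of $\U$ on $b$, using $s$ and counter $3$;
\item on $\mathrm{read}_a$ or $\mathrm{zero}_j$, it does nothing else.
\end{itemize}
On an edge of type $\mathrm{zero}_j$ starting at $q$, it has a second option: to decrement counter $j$ and go to $\top$.

Along a correct word, the first two counters of $\B$ agree with those of $\M$, so the second option is never available. The runs of $\B$ on $h(x)$ therefore correspond to the runs of $\U$ on $f(x)$. As $\M$ writes infinitely often, this correspondence respects acceptance, and Lemma~\ref{order} gives (a).

Now let $we$ be the shortest incorrect prefix of $y$. The automaton $\B$ has a run on $w$, because $\U$ can stay in $S$. Every such run ends with the state and the two counter values that $\M$ has after $w$. In cases (E1) and (E2) no run can read $e$, so $y$ is rejected. In case (E3) a run can go to $\top$, so $y$ is accepted. This gives (b), and $L(\B)$ is a copy of $L$.

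For the second copy we take the union of the $\om$-languages of three one-counter automata. The first runs $\U$ on the letters written along the input word, and ignores the other edges. It accepts $h(x)$ if and only if $x\in L$. The other two, one for each $j\in\{1,2\}$, keep track of the state of $\M$ and of $\C_j$. They accept by going to a sink when they meet an error (E1), or an error (E2) or (E3) concerning $\C_j$, which they recognise with a zero test. Together they accept exactly the words outside $h(\Sio)$. The union is $h(L)\cup(\Gao\setminus h(\Sio))$, which is a copy of $L$.
\end{proof}

It remains to compare the degree of $L$ with that of its copies. Say that a point $x\in\Sio$ has \emph{colour} $\chi(x)=1$ if $x\in L$, and $\chi(x)=0$ otherwise. Define a decreasing sequence of closed sets by
\[
F_0=\Sio,\qquad F_{n+1}=\overline{F_n\cap L}\ \cap\ \overline{F_n\setminus L}.
\]
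The \emph{rank} of a word $u\in\Si^\star$ is
\[
r(u)=\sup\{n : F_n\cap u\Sio\neq\emptyset\}\in\N\cup\{\infty\}.
\]
It does not increase when $u$ is extended. If $r(u)=n$ is finite and all the points of $F_n\cap u\Sio$ have the same colour $\varepsilon$, we give $u$ the \emph{label} $(n,\varepsilon)$. Other words have no label.

Consider a non-empty sequence, finite or infinite, of pairs $(n,\varepsilon)\in\N\times\{0,1\}$. Among the pairs with the least $n$, take the one that comes first. We call its colour $\varepsilon$ the \emph{verdict} of the sequence. The next two lemmas say that the colour of a point can be read off as a verdict, and that a verdict can be realised as the colour of a point.

\begin{lem}\label{read}
If some prefix of $x\in\Sio$ has finite rank, then all long enough prefixes of $x$ have a label, and the sequence of the labels of the prefixes of $x$ has verdict $\chi(x)$.
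\end{lem}

\begin{proof}
Let $n$ be the least rank of a prefix of $x$. Then $x\notin F_{n+1}$, and $x\in F_n$ because $F_n$ is closed. Hence some neighbourhood of $x$ meets only one of $F_n\cap L$ and $F_n\setminus L$, and all long enough prefixes of $x$ have a label of the form $(n,\varepsilon)$. Since $x\in F_n$, any prefix of $x$ with such a label has $\varepsilon=\chi(x)$.
\end{proof}

Say that a pair $(n,\varepsilon)$ is \emph{available} at $v\in\Si^\star$ if $v$ is a prefix of a point of $F_n$ of colour $\varepsilon$. By the definition of $F_{n+1}$, and because $v\Sio$ is open,
\begin{equation}\label{available}
\text{if } r(v)>n, \text{ then both } (n,0) \text{ and } (n,1) \text{ are available at } v.
\end{equation}

\begin{lem}\label{follow}
Suppose that Player~2 has written $v\in\Si^\star$, and then receives a non-empty sequence of pairs, at most one in each round. If the first pair is available at $v$, he can extend $v$ to an $\om$-word whose colour is the verdict of the sequence.
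\end{lem}

\begin{proof}
He skips until the first pair $(n,\varepsilon)$ arrives. He then aims at a point of $F_n$ of colour $\varepsilon$ extending $v$, and writes one more letter of this point in each round. His word keeps rank at least $n$. So when a pair $(n',\varepsilon')$ with $n'<n$ arrives, it is available by (\ref{available}), and he continues in the same way with $(n',\varepsilon')$ in place of $(n,\varepsilon)$. He ignores all other pairs. He changes his aim only finitely often, and the word he writes is the last point he aims at. Its colour is the verdict.
\end{proof}

There are now two cases, according to the rank of the empty word. The first one is well known (see \cite{Wagner79,Selivanov98}), and we include the proof since it is immediate from the above.

\begin{lem}\label{finite}
If $r(\lambda)$ is finite, then $L$ is Wadge equivalent to a regular $\om$-language.
\end{lem}

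\begin{proof}
The set $P$ of the pairs available at $\lambda$ is finite, and it contains all the labels. Let $R\subseteq P^\om$ be the set of the sequences with verdict $1$. It is regular: a finite automaton stores the pair which determines the verdict of the prefix read so far, and this pair is eventually constant. In $W(L,R)$, Player~2 writes the label of the current word of Player~1, and skips when there is none. He wins by Lemma~\ref{read}. In $W(R,L)$ he wins by Lemma~\ref{follow}, with $v=\lambda$.
\end{proof}

\begin{lem}\label{infinite}
If $r(\lambda)=\infty$, then every copy $L'$ of $L$ is Wadge equivalent to $L$.
\end{lem}

\begin{proof}
By (a), the map $h$ witnesses $L\leq_W L'$. We give a winning strategy for Player~2 in $W(L',L)$. Let $y$ be the $\om$-word that Player~1 will write. For a correct word $w$, let $\rho(w)\in\Si^\star$ be the part of the input that $\M$ reads along $w$.

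As long as the current word $w$ of Player~1 is correct and $r(\rho(w))=\infty$, Player~2 keeps his own word equal to $\rho(w)$. If this lasts forever, then $y=h(x)$ for some $x$, Player~2 writes $x$, and he wins by (a).

Otherwise he stops at a word $v$ of infinite rank, possibly $\lambda$. By (\ref{available}), every pair is available at $v$. From this round on he applies Lemma~\ref{follow} to the following sequence of pairs.
\begin{itemize}
\item In each round where $w$ is correct and $\rho(w)$ has a label $(n,\varepsilon)$, he takes the pair $(n+1,\varepsilon)$.
\item In the round where $w$ first becomes incorrect, if there is one, he knows by (b) whether $y\in L'$. He takes the pair $(0,1)$ if so, and $(0,0)$ if not.
\end{itemize}
If $y\notin h(\Sio)$, this last pair determines the verdict. If $y=h(x)$, then Player~2 stopped because a prefix of $x$ had finite rank, so by Lemma~\ref{read} the sequence is non-empty and has verdict $\chi(x)$. In both cases the verdict is $1$ exactly when $y\in L'$, and Player~2 wins.
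\end{proof}

\noindent{\bf End of the proof of Theorem~\ref{main}.}
If $r(\lambda)$ is finite, the regular $\om$-language of Lemma~\ref{finite} belongs to both classes. If $r(\lambda)=\infty$, the two copies given by Lemma~\ref{automata} are Wadge equivalent to $L$ by Lemma~\ref{infinite}. \hfill$\square$

\medskip
Since $\BCL{3}\subseteq\BCL{4}\subseteq\Si^1_1$ and $\CL{1}\subseteq\Si^1_1$, we obtain the main theorem of \cite{Fin17} in full, together with its version for three counters.

\begin{The}\label{summary}
The classes \BCL{3}, \BCL{4}, \CL{1} and $\Si^1_1$ have the same Wadge hierarchy. In particular, every effective analytic set, Borel or not, is Wadge equivalent to the $\om$-language of a real-time B\"uchi automaton with three blind counters.
\end{The}

\begin{Rem}
The same hierarchy is obtained for any class lying between \BCL{3} and $\Si^1_1$. This covers the class of all $\om$-languages of non-deterministic Petri nets, with or without $\lambda$-transitions.
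\end{Rem}

Borel rank and completeness depend only on the Wadge degree. The consequences drawn in \cite{Fin17} therefore hold with three counters.

\begin{Cor}
\begin{enumerate}
\item The class \BCL{3} contains ${\bf\Si}^0_\alpha$-complete and ${\bf\Pi}^0_\alpha$-complete sets for every ordinal $\alpha$ with $1\leq\alpha<\om_1^{\rm CK}$. It also contains ${\bf\Si}^1_1$-complete sets.
\item The supremum of the Borel ranks of its Borel members is the ordinal $\gamma^1_2$ of \cite{KMS89}.
\item If {\rm ZFC} is consistent, then it is consistent with {\rm ZFC} that some member of \BCL{3} is neither Borel nor ${\bf\Si}^1_1$-complete.
\end{enumerate}
\end{Cor}

\begin{proof}
These statements hold with $\Si^1_1$ in place of \BCL{3}, by \cite{Moschovakis80}, \cite{KMS89} and \cite{Harrington78} respectively. Theorem~\ref{summary} transfers them.
\end{proof}

\section{Concluding remarks}

The proof never simulates a zero test. The input announces the outcome of each test, and a blind counter is enough to react to a wrong announcement: a false ``non-zero'' blocks the automaton, and a false ``zero'' lets it accept. In either case the first error decides the fate of the word, which keeps the topological argument short. That argument, Lemmas~\ref{read} to~\ref{infinite}, makes no use of the fact that $L$ is analytic.

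Our construction spends two counters on Minsky's theorem and one on the search for a descending sequence. It leaves open the determination of the Wadge hierarchies of \BCL{1} and \BCL{2}.

\begin{thebibliography}{99}

\bibitem{Duparc01}
J.~Duparc. Wadge hierarchy and Veblen hierarchy, part I: Borel sets of finite rank. \emph{Journal of Symbolic Logic}, 66(1):56--86, 2001.

\bibitem{DFR13}
J.~Duparc, O.~Finkel and J.-P.~Ressayre. The Wadge hierarchy of Petri nets $\om$-languages. In \emph{Logical Foundations of Computer Science (LFCS 2013)}, LNCS 7734. Springer, 2013.

\bibitem{Fin06}
O.~Finkel. Borel ranks and Wadge degrees of context free $\om$-languages. \emph{Mathematical Structures in Computer Science}, 16(5):813--840, 2006. arXiv:0712.1359.

\bibitem{Fin13}
O.~Finkel. The determinacy of context-free games. \emph{Journal of Symbolic Logic}, 78(4):1115--1134, 2013. arXiv:1312.3412.

\bibitem{Fin17}
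O.~Finkel. Wadge degrees of $\om$-languages of Petri nets. arXiv:1712.07945, 2017.

\bibitem{FS14}
O.~Finkel and M.~Skrzypczak. On the topological complexity of $\om$-languages of non-deterministic Petri nets. \emph{Information Processing Letters}, 114(5):229--233, 2014.

\bibitem{FS21}
O.~Finkel and M.~Skrzypczak. On the expressive power of non-deterministic and unambiguous Petri nets over infinite words. \emph{Fundamenta Informaticae}, 183(3--4):243--291, 2021. arXiv:2107.04025.

\bibitem{Harrington78}
L.~Harrington. Analytic determinacy and $0^\sharp$. \emph{Journal of Symbolic Logic}, 43(4):685--693, 1978.

\bibitem{Jancar95}
P.~Jan\v{c}ar. Undecidability of bisimilarity for Petri nets and some related problems. \emph{Theoretical Computer Science}, 148(2):281--301, 1995.

\bibitem{Kechris95}
A.~S.~Kechris. \emph{Classical Descriptive Set Theory}. Springer, 1995.

\bibitem{KMS89}
A.~S.~Kechris, D.~Marker and R.~L.~Sami. $\Pi^1_1$ Borel sets. \emph{Journal of Symbolic Logic}, 54(3):915--920, 1989.

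\bibitem{Minsky67}
M.~L.~Minsky. \emph{Computation: Finite and Infinite Machines}. Prentice-Hall, 1967.

\bibitem{Moschovakis80}
Y.~N.~Moschovakis. \emph{Descriptive Set Theory}. North-Holland, 1980.

\bibitem{Selivanov98}
V.~L.~Selivanov. Fine hierarchy of regular $\om$-languages. \emph{Theoretical Computer Science}, 191:37--59, 1998.

\bibitem{S18}
M.~Skrzypczak. B\"uchi VASS recognise ${\bf\Si}^1_1$-complete $\om$-languages. In \emph{Reachability Problems (RP 2018)}. Springer, 2018. arXiv:1708.09658.

\bibitem{Staiger97}
L.~Staiger. $\om$-languages. In \emph{Handbook of Formal Languages}, volume 3, pages 339--387. Springer, 1997.

\bibitem{Valk83}
R.~Valk. Infinite behaviour of Petri nets. \emph{Theoretical Computer Science}, 25(3):311--341, 1983.

\bibitem{Wadge83}
W.~W.~Wadge. \emph{Reducibility and Determinateness on the Baire Space}. PhD thesis, University of California, Berkeley, 1983.

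\bibitem{Wagner79}
K.~Wagner. On $\om$-regular sets. \emph{Information and Control}, 43(2):123--177, 1979.

\end{thebibliography}

\end{document}
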